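\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,mathtools,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Rational torsion in every genus]{Counting odd hyperelliptic curves with rational torsion, in every genus and of every order}
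\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
About $X^{4g^2+6g}$ curves of genus $g$ over $\Q$ have a monic Weierstrass model of odd degree and naive height at most $X$. We prove that at most $X^{3g^2+4g-1+o(1)}$ of their Jacobians have a rational torsion point of order greater than $2$. The proof rests on a gap principle, with optimal exponent, for congruent curves carrying congruent torsion points.
\end{abstract}

\maketitle

\section{Introduction}
Mazur \cite{mazur} listed the torsion subgroups of elliptic curves over $\Q$, and Harron and Snowden \cite{hs} found how often each one occurs. For Jacobians of genus $g\ge2$ there is no such list. One can still ask how many Jacobians of bounded height have rational torsion, and which torsion groups account for most of them.

Lupoian and Radi\v{c}evi\'c \cite{lr} recently answered this question for points of order $3$ in genus $2$. Among roughly $X^{28}$ monic quintic models of height at most $X$, they count $(c+o(1))X^{10}$ with a marked rational $3$-torsion point. Their proof parametrises the moduli space by a weighted projective space, and they point to the difficulty of doing the same for larger genus or other level structures.

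Without a parametrisation, the standard tool is a quantitative form of Hilbert's irreducibility theorem. Landesman, Swaminathan, Tao and Xu \cite{lstx} show that almost all members of the standard hyperelliptic families have the largest possible Galois action on torsion. Chan, Loughran and Rome \cite{clr} bound thin sets in weighted projective stacks. For torsion points of one fixed order, \cite[Theorem 1.1]{clr} lowers the trivial exponent $4g^2+6g$ by $2$, whatever the genus.

Here we lower it by $(g+1)^2$, which is about a quarter of the whole exponent, and we treat all orders greater than $2$ at once. A saving of order $g^2$ is the most that can be true. We know of no earlier bound that saves a fixed proportion of the exponent as $g$ grows, even for a single torsion order.

\subsection{Main Results}
Fix $g\ge2$ and put $n=2g+1$. To a square-free polynomial
\begin{equation}\label{eq:f}
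 f(x)=x^n+a_{n-2}x^{n-2}+\dots+a_1x+a_0\in\Z[x]
\end{equation}
we attach the curve $C_f:y^2=f(x)$, its point at infinity $\infty$, its Jacobian $J_f$, and the height
\[
 H(f)=\max_i|a_i|^{1/(2n-2i)}.
\]
Call $f$ \textit{minimal} if no prime $p$ satisfies $p^{2n-2i}\mid a_i$ for all $i$. Let $\calW(X)$ be the set of minimal square-free $f$ with $H(f)\le X$, so that $\#\calW(X)\asymp X^{4g^2+6g}$. For $g=2$ these are the conventions of \cite{lr}.

\begin{theorem}\label{thm:main}
Let $K$ be a number field of degree $d$. For $X\ge2$,
\[
 \#\{f\in\calW(X): J_f(K)\text{ has a torsion point of order}\ge3\}
 \ll X^{3g^2+4g-1}(\log X)^{\kappa},
\]
where $\kappa$ and the implied constant depend only on $g$ and $d$. For large $X$ the left side is $\gg X^{2g^2+g}$.
\end{theorem}

The upper bound is strong enough to give asymptotic formulae in the style of Harron and Snowden, although the possible torsion groups are unknown.

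\begin{theorem}\label{thm:asymp}
Let $r\ge1$ and $g\ge4r-2$, and put $e=2r+(n-r)(n-r+1)-2$. Then
\[
 \#\{f\in\calW(X):\#J_f(\Q)_\tors>2^{r-1}\}
 =\frac{\Vol(\calR_r)}{r!\,\zeta(e)}X^e+O\bigl(X^{e-1}(\log X)^\kappa\bigr),
\]
where $\calR_r\subset\R^{2g}$ is a compact set of positive volume defined in Section \ref{sec:count}. The same formula counts the $f\in\calW(X)$ with $J_f(\Q)_\tors\cong(\Z/2\Z)^r$.
\end{theorem}

Thus for each $m\ge2$ and every $g\ge4\lceil\log_2m\rceil-2$ we obtain the asymptotic number of Jacobians with at least $m$ rational torsion points.

\subsection{Methodology}
We never describe the moduli space of pairs $(f,T)$, where $T$ is a torsion point. We show instead that two such pairs cannot be congruent to a large modulus.

\begin{theorem}[Gap principle]\label{thm:gap}
Let $f_1,f_2$ be square-free polynomials of the form \eqref{eq:f} and of height at most $X$. Let $K$ be a number field, and let $T_1\in J_{f_1}(K)$ and $T_2\in J_{f_2}(K)$ have order $N\ge3$. Let $M$ be an integer prime to $2N\disc(f_1)$. Suppose that
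\begin{enumerate}
\item $f_1\equiv f_2\pmod M$;
\item $T_1$ and $T_2$ have the same reduction at every prime of $K$ dividing $M$;
\item $M>(8N^2X)^n$.
\end{enumerate}
Then $f_1=f_2$ and $T_1=T_2$.
\end{theorem}

Condition (2) makes sense because the two curves have the same smooth reduction at these primes. Without the torsion points one would need a modulus of size $X^{2n}$, the size of $a_0$. The exponent $n$ in (3) is optimal, and the statement fails for $N=2$; see Remark \ref{rem:sharp}.

Here is the idea. If $f_1\ne f_2$, the fibre product of the two curves over the $x$-line is irreducible, and the class $T_1-T_2$ defines a non-trivial cyclic cover of it. Modulo $M$ the fibre product breaks into the components $y_1=y_2$ and $y_1=-y_2$, and the class vanishes on the first. So the cover splits over a large $p$-adic region for each $p\mid M$. Once $M$ is large enough, the product formula forces it to split globally, which is a contradiction. The function $s=(y_1+y_2)/2$ turns all the relevant regions into discs, and this makes the argument elementary.

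The final step is the argument of the Borel--Dwork rationality criterion \cite{dwork}. Its geometric model is the Lefschetz principle that a non-trivial connected \'etale cover of a projective surface cannot split over a curve of positive self-intersection; see Nori \cite{nori}. Arithmetic forms of this principle are developed in \cite{bost}, \cite{bcl} and \cite{bc}. Kulikov \cite{kulikov} compares two covers of the plane by applying the Hodge index theorem to their fibre product. Counting by $p$-adic repulsion is familiar from Helfgott and Venkatesh \cite{hv} and, on moduli spaces, from Ellenberg, Lawrence and Venkatesh \cite{elv}. Our proof does not rely on the results of these papers.

\subsection{Outline}
Section \ref{sec:series} attaches an algebraic Laurent series to two congruent pairs. Section \ref{sec:local} bounds its coefficients at every place, and Section \ref{sec:gap} deduces Theorem \ref{thm:gap}. Theorems \ref{thm:main} and \ref{thm:asymp} are proved in Section \ref{sec:count}.

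\section{The auxiliary series}\label{sec:series}

In this section and the next we assume the hypotheses of Theorem \ref{thm:gap} and suppose that $f_1\ne f_2$. The index $k$ runs over $\{1,2\}$, and $C_k=C_{f_k}$. Note that $X\ge1$, since $f_k\ne x^n$.

For $i>g$, the coefficient of $x^i$ in $f_2-f_1$ is a multiple of $M$ of absolute value at most $2X^{2g}<M$. It therefore vanishes, and
\begin{equation}\label{eq:h}
 f_2-f_1=4Mh,\qquad h\in\Z[1/2][x],\qquad \deg h\le g.
\end{equation}
Inside $K((z))$ put
\[
 x=z^{-2},\qquad y_k=z^{-n}\bigl(z^{2n}f_k(z^{-2})\bigr)^{1/2},\qquad s=\frac{y_1+y_2}{2},
\]
where the square roots have constant term $1$. Then $K(x,y_k)$ is the function field of $C_k$, and $K((z))$ is its completion at $\infty$. From \eqref{eq:h} we get
\begin{equation}\label{eq:ys}
 y_1=s-\frac{M}{s}h(x),\qquad y_2=s+\frac{M}{s}h(x).
\end{equation}
Since $(1+4t)^{1/2}\in1+2t\Z[[t]]$, we also have
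\begin{equation}\label{eq:int}
 z^ny_1,\ z^ny_2,\ z^ns\ \in\ 1+(z/2)\Z[[z/2]].
\end{equation}

The monomial $x^is^{-j}$ has leading term $z^{nj-2i}$. As $n$ is odd, the map $(i,j)\mapsto nj-2i$ is a bijection from $\{0,\dots,n-1\}\times\Z$ to $\Z$. Hence every Laurent series $\xi$ has a unique expansion
\begin{equation}\label{eq:expansion}
 \xi=\sum_{i=0}^{n-1}\ \sum_{j\gg-\infty}c_{ij}(\xi)\,x^is^{-j}.
\end{equation}
By \eqref{eq:int} this holds over any $\Z[1/2]$-algebra $\calO$, and it defines $\calO$-linear maps $c_{ij}:\calO((z))\to\calO$.

Choose effective $K$-rational divisors $D_k$ on $C_k\setminus\{\infty\}$, of degrees $m_k$, such that
\[
 T_1=[D_1-m_1\infty],\qquad -T_2=[D_2-m_2\infty].
\]
Let $\varphi_k\in K[x,y_k]$ be the function with divisor $ND_k-Nm_k\infty$ and leading term $z^{-Nm_k}$. Define
\[
 \psi=(\varphi_1\varphi_2)^{1/N}\in z^{-m_1-m_2}\bigl(1+zK[[z]]\bigr).
\]

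\begin{proposition}\label{prop:nonzero}
There are arbitrarily large $j$ such that $c_{ij}(\psi)\ne0$ for some $i$.
\end{proposition}

\begin{proof}
Otherwise the expansion \eqref{eq:expansion} of $\psi$ is finite, and $\psi$ lies in $L=K(x,y_1,y_2)$. The polynomials $f_1,f_2$ are monic, square-free and distinct, so none of $f_1,f_2,f_1f_2$ is a square. Thus $L$ is a quadratic extension of $K(x,y_1)$, with an automorphism $\sigma$ sending $y_2$ to $-y_2$.

The sum of $D_2$ and its hyperelliptic conjugate is the divisor of zeros of a polynomial $U\in K[x]$. Hence $\varphi_2\,\sigma(\varphi_2)=cU^N$ with $c\in K^\times$. The function $\chi=\psi\,\sigma(\psi)/U$ lies in $K(x,y_1)$ and satisfies $\chi^N=c\varphi_1^2$. Therefore
\[
 \divisor(\chi)=2D_1-2m_1\infty
\]
on $C_1$. This gives $2T_1=0$, contrary to $N\ge3$.
\end{proof}

\section{Local estimates}\label{sec:local}

We treat in turn the infinite places, arbitrary finite places, and the places dividing $M$.

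\begin{lemma}\label{lem:arch}
For every embedding $K\hookrightarrow\C$ and every $i$,
\[
 \limsup_{j\to\infty}|c_{ij}(\psi)|^{1/j}\le(4X)^n.
\]
\end{lemma}

\begin{proof}
On the disc $|z|\le1/(2X)$ we have
\[
 |z^{2n}f_k(z^{-2})-1|\le\sum_{m\ge2}4^{-m}=\frac1{12}.
\]
So $z^ny_k$ and $z^ns$ are even holomorphic functions on this disc, and they differ from $1$ by at most $1/12$. In particular $z\mapsto(x,y_k)$ is a holomorphic map from the disc to $C_k(\C)$. The function $z^{Nm_k}\varphi_k$ is holomorphic on the disc and all its zeros have multiplicity divisible by $N$, so it has a holomorphic $N$-th root. Hence $\psi$ converges for $0<|z|<1/(2X)$.

Put $t=z\,(z^ns)^{-1/n}$, so that $s=t^{-n}$. This is an odd function of $z$ whose only zero is a simple zero at $0$, and $|t|>1/(4X)$ on the circle $|z|=1/(2X)$. By Rouch\'e's theorem it has an odd, injective, holomorphic inverse $z(t)$ on $|t|<1/(4X)$.

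Let $\gamma_i(t)=\sum_jc_{ij}(\psi)t^{nj}$. Replacing $t$ by $\omega t$ in \eqref{eq:expansion}, for each $n$-th root of unity $\omega$, gives $n$ identities of formal Laurent series
\[
 \psi\bigl(z(\omega t)\bigr)=\sum_{i=0}^{n-1}z(\omega t)^{-2i}\,\gamma_i(t).
\]
Since $-1$ is not an $n$-th root of unity, the $n$ numbers $z(\omega t)^{-2}$ are distinct for $0<|t|<1/(4X)$. The Vandermonde determinant of the system therefore has no zero there. By Cramer's rule each $\gamma_i$ converges on this punctured disc, which proves the lemma.
\end{proof}

Put $R=2N^2$.

\begin{lemma}\label{lem:finite}
There is an integer $E\ge1$ such that $E\psi\in\calO_K((z/R))$, and such that $ER^{nj}c_{ij}(\psi)\in\calO_K$ for all $i$ and all $j\ge0$.
\end{lemma}

\begin{proof}
Let $v$ be a finite place of $K$, and let $\calO$ be the ring of integers of $K_v$. Put $u=z/2$ and $\Phi=z^{Nm_k}\varphi_k$. By \eqref{eq:int}, $\Phi$ is a power series in $u$ with bounded coefficients and constant term $1$. The Weierstrass preparation theorem gives
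\[
 \Phi=PW,\qquad P\in K_v[u],\quad P(0)=1,\qquad W\in1+u\calO[[u]],
\]
where the roots of $P$ satisfy $0<|u|_v<1$.

At a root $u_0$ the series $x$ and $y_k$ converge, and they give a point of $C_k(\overline K_v)$. Expansion in powers of $u-u_0$ maps the local ring at this point to $\overline K_v[[u-u_0]]$. In that local ring $\varphi_k$ is a unit times an $N$-th power. So every root of $P$ has multiplicity divisible by $N$, and $P=Q^N$ with $Q\in K_v[u]$ and $Q(0)=1$.

Since $N^{2m}\binom{1/N}{m}\in\Z$ for all $m\ge0$, the binomial series shows that $W^{1/N}\in\calO[[z/R]]$. Hence $\Phi^{1/N}=QW^{1/N}$ has bounded coefficients as a series in $z/R$, and so does $\psi$.

For all but finitely many $v$ we have $v\nmid R$ and $\varphi_k\in\calO[x,y_k]$ for both $k$. Then $\Phi\in1+z\calO[[z]]$, and $\psi\in\calO((z/R))$. This gives an integer $E$ with $E\psi\in\calO_K((z/R))$.

By \eqref{eq:int}, each monomial $(R^2x)^i(R^ns)^{-j}$ lies in $\Z((z/R))$ and has leading term $(z/R)^{nj-2i}$. Expanding $E\psi$ in these monomials gives $ER^{nj-2i}c_{ij}(\psi)\in\calO_K$.
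\end{proof}

The congruence between the torsion points enters only in the next estimate.

\begin{proposition}\label{prop:padic}
Let $v$ be a place of $K$ dividing $M$. There is a constant $\alpha_v$ such that
\[
 |c_{ij}(\psi)|_v\le\alpha_v|M|_v^{\,j}\qquad\text{for all }i\text{ and all }j\ge0.
\]
\end{proposition}

\begin{proof}
Let $\calO$ be the ring of integers of $K_v$, with uniformiser $\pi$ and residue field $\F$. Note that $2N\in\calO^\times$. Treating $x,s,q$ for the moment as indeterminates, put
\[
 A=\calO[x,s,q]\big/\bigl(sq-M,\ (s-qh(x))^2-f_1(x)\bigr),\qquad \fa=(\pi,q),
\]
and let $\widehat A$ be the $\fa$-adic completion of $A$. The quotient
\[
 \overline B=A/\fa=\F[x,s]/(s^2-f_1(x))
\]
is the affine coordinate ring of the common reduction $\overline C$ of $C_1$ and $C_2$.

Let $B_k=\calO[x,y_k]$. By \eqref{eq:h}, the relation $(s+qh)^2=f_2$ holds in $A$. We therefore have homomorphisms
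\[
 B_1\to A,\quad y_1\mapsto s-qh,\qquad\qquad B_2\to A,\quad y_2\mapsto s+qh.
\]
Modulo $\fa$, each is the reduction map $B_k\to\overline B$.

We first show that a constant multiple of $\varphi_1\varphi_2$ is an $N$-th power in $\widehat A$. The ring $B_k$ is smooth over $\calO$, with integral special fibre. So the closure of $D_k$ is defined by an invertible ideal $I_k\subset B_k$. Choose $\lambda_k\in K_v^\times$ such that $\phi_k=\lambda_k\varphi_k$ lies in $B_k\setminus\pi B_k$. The divisor of $\phi_k$ has no vertical part, and so $I_k^N=(\phi_k)$.

The group $\Pic(\overline B)$ is the group of $\F$-points of the Jacobian of $\overline C$. In it, the divisors cut out by $I_1\overline B$ and $I_2\overline B$ represent the reductions of $T_1$ and $-T_2$. By hypothesis these classes add up to zero. Hence the invertible $\widehat A$-module
\[
 (I_1\otimes_{B_1}\widehat A)\otimes_{\widehat A}(I_2\otimes_{B_2}\widehat A)
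\]
is generated by one element modulo $\fa$. By Nakayama's lemma it is itself generated by one element. Its image in $\widehat A$, the product of the ideals $I_1\widehat A$ and $I_2\widehat A$, is therefore a principal ideal $(b)$.

Taking $N$-th powers gives $(b^N)=(\phi_1\phi_2)$. Write $\phi_1\phi_2=\eta b^N$ with $\eta\in\widehat A$. In the domain $\overline B$ the elements $\phi_1\phi_2$ and $b^N$ generate the same non-zero ideal, so $\eta$ reduces to an element of $\overline B^{\times}=\F^\times$. Thus $\eta\in\eta_0(1+\fa\widehat A)$ for some $\eta_0\in\calO^\times$. As $N$ is a unit, every element of $1+\fa\widehat A$ is an $N$-th power. After changing $b$ we obtain
\begin{equation}\label{eq:root}
 \phi_1\phi_2=\eta_0b^N,\qquad b\in\widehat A.
\end{equation}

Next we compare $b$ with $\psi$. Let $\Lambda$ be the $\pi$-adic completion of $\calO((z))$. It is a discrete valuation ring, consisting of the series $\sum_{m\in\Z}b_mz^m$ with $b_m\in\calO$ and $b_m\to0$ as $m\to-\infty$. Send $x$ and $s$ to the series of Section \ref{sec:series}, and send $q$ to $M/s$. By \eqref{eq:ys} this defines a homomorphism $A\to\calO((z))$ compatible with the inclusions $B_k\subset\calO((z))$. It maps $\fa$ into $(\pi)$, so it extends to $\widehat A\to\Lambda$. Let $\beta\in\Lambda$ be the image of $b$.

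By Lemma \ref{lem:finite}, $\psi$ lies in the field $\Lambda[1/\pi]$. By \eqref{eq:root}, $(\psi/\beta)^N$ lies in $K_v^\times$. Differentiating with respect to $z$ shows that $\psi/\beta$ has derivative zero, so $\psi/\beta\in K_v^\times$. The $\calO$-linear maps $c_{ij}$ extend by continuity to $\Lambda$, and it now suffices to prove that $c_{ij}(\beta)\in M^j\calO$ for $j\ge0$.

Since $\deg h\le g$, the polynomial $f_1-(s-qh)^2$ is monic of degree $n$ in $x$. Together with $sq=M$, this shows that $A$ is spanned over $\calO$ by the elements
\[
 x^is^m,\quad x^iq^m\qquad(0\le i<n,\ m\ge0).
\]
Their images are $x^is^m$ and $M^mx^is^{-m}$. So for $j\ge0$ the map $c_{ij}$ takes values in $M^j\calO$ on the image of $A$. As $\beta$ is a $\pi$-adic limit of elements of this image, $c_{ij}(\beta)\in M^j\calO$.
\end{proof}

\section{The gap principle}\label{sec:gap}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
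Suppose that $f_1\ne f_2$. By Proposition \ref{prop:nonzero} there is an $i$ such that $c_{ij}(\psi)\ne0$ for arbitrarily large $j$. Let $|\cdot|_v$ extend the usual absolute values of $\Q$, and put $\delta_v=[K_v:\Q_v]/[K:\Q]$. For these $j$ the product formula reads
\[
 \sum_v\delta_v\log|c_{ij}(\psi)|_v=0.
\]
The infinite places contribute at most $nj\log(4X)+o(j)$, by Lemma \ref{lem:arch}. The finite places not dividing $M$ contribute at most $nj\log R+O(1)$, by Lemma \ref{lem:finite}. The places dividing $M$ contribute at most $-j\log M+O(1)$, by Proposition \ref{prop:padic}. Dividing by $j$ and letting $j\to\infty$ gives
\[
 M\le(4RX)^n=(8N^2X)^n,
\]
contrary to hypothesis. Hence $f_1=f_2$. Reduction at a prime dividing $M$ is injective on $N$-torsion, so $T_1=T_2$.
\end{proof}

\begin{remark}\label{rem:sharp}
The exponent of $X$ cannot be lowered in any genus. On $y^2=x^n+t^2$ the function $y-t$ has divisor $n(0,t)-n\infty$. No function has a pole only at $\infty$ of odd order less than $n$, so $[(0,t)-\infty]$ has order exactly $n$. Let $M$ be prime to $2n$. The values $t=1$ and $t=1+M$ give distinct curves satisfying conditions (1) and (2), with $N=n$ and $M=X^n-1$.

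Similarly, the curves $y^2=x^n+tx$ with $t=1$ and $t=1+M$, and their points $[(0,0)-\infty]$, satisfy (1) and (2) with $N=2$ and $M=X^{4g}-1$, for any $M$ prime to $2g$. So the hypothesis $N\ge3$ is needed.
\end{remark}

\section{The count}\label{sec:count}

Put $\theta=3g^2+4g-1$. We begin with points of one given order.

\begin{proposition}\label{prop:fixedN}
Let $K$ be a number field of degree $d$, let $N\ge3$ and let $X\ge2$. The number of $f\in\calW(X)$ such that $J_f(K)$ has a point of order $N$ is
\[
 O_g\Bigl(N^{2gd+2n(g+1)}\,X^\theta\,(\log NX)^{g+2}\Bigr).
\]
\end{proposition}

\begin{proof}
For each such $f$ choose a point $T\in J_f(K)$ of order $N$. Since $0<|\disc(f)|\ll_gX^{2n(n-1)}$, Chebyshev's estimate lets us choose a prime
\[
 p\nmid2N\disc(f),\qquad p\ll_g\log NX.
\]
Let $M_p$ be the least power of $p$ exceeding $(8N^2X)^n$. Label $f$ by the prime $p$, the class of $f$ modulo $M_p$, and the reductions of $T$ at the primes of $K$ above $p$. By Theorem \ref{thm:gap}, distinct polynomials have distinct labels.

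We count the labels with a given $p$. For $i>g$ the coefficient $a_i$ takes at most $3X^{2n-2i}$ values, and each of $a_0,\dots,a_g$ takes at most $M_p$ values modulo $M_p$. So the number of classes of $f$ is
\[
 \ll_g X^{4+6+\dots+2g}M_p^{g+1}\ll_g p^{g+1}N^{2n(g+1)}X^{g(g+1)-2+n(g+1)},
\]
and the last exponent of $X$ equals $\theta$. The class of $f$ determines the reduced Jacobian at each of the at most $d$ primes above $p$. This leaves at most $N^{2gd}$ choices for the reductions of $T$. Summing over $p\ll_g\log NX$ proves the proposition.
\end{proof}

For the lower bound we halve a Weierstrass point. The construction is a known one; compare \cite{zarhin}.

\begin{lemma}\label{lem:lower}
For large $X$ there are $\gg X^{2g^2+g}$ polynomials $f\in\calW(X)$ such that $J_f(\Q)$ has a point of order $4$.
\end{lemma}

\begin{proof}
Consider
\[
 P(t)=t^{2g}+b_1t^{2g-1}+\dots+b_{2g}=\prod_{i=1}^{2g}(t-\beta_i)\in\Z[t]
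\]
with $|b_i|\le\delta X^i$, with $b_1$ and $b_2$ divisible by $n$, and with $\gcd(b_3,b_4)=1$. Here $\delta>0$ is a small constant depending on $g$. Write $P(t)=U(-t^2)+tV(-t^2)$ and put
\[
 F(x)=x\bigl(U(x)^2+xV(x)^2\bigr)=x\prod_{i=1}^{2g}(x+\beta_i^2).
\]
There are $\gg X^{1+2+\dots+2g}=X^{2g^2+g}$ such $P$. The same holds after we discard those on the hypersurface $\disc(F)=0$.

As $F$ is square-free, $U$ and $xV$ are coprime. On $y^2=F(x)$ we have $(y-xV)(y+xV)=xU^2$, and hence
\[
 \divisor(y-xV)=(0,0)+2D-n\infty
\]
for a rational divisor $D$ of degree $g$. So $[D-g\infty]$ has order $4$.

The coefficient of $x^{n-1}$ in $F$ is $b_1^2-2b_2$, a multiple of $n$. An integer translation therefore turns $F$ into a polynomial $f$ of the form \eqref{eq:f}, and $H(f)\le X$ if $\delta$ is small. If $f$ were not minimal at $p$, the differences of its roots would be divisible by $p^2$ as algebraic integers. Then $p$ would divide every $\beta_i$, and hence $b_3$ and $b_4$. So $f\in\calW(X)$. Finally, each $f$ arises from at most $2^{2g}n$ polynomials $P$.
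\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in\calW(X)$. There are two distinct primes of size $O_g(\log X)$ that do not divide $2\disc(f)$. Choose a prime of $K$ above each. Reduction is injective on torsion prime to the residue characteristic, so the Weil bound gives
\[
 \#J_f(K)_\tors\ll_{g,d}(\log X)^{2gd}.
\]
Summing Proposition \ref{prop:fixedN} over $3\le N\ll(\log X)^{2gd}$ proves the upper bound. The lower bound is Lemma \ref{lem:lower}.
\end{proof}

Now fix $r$ and $e$ as in Theorem \ref{thm:asymp}, and put $m=n-r$. To a tuple $P=(\rho_1,\dots,\rho_r,b_2,\dots,b_m)\in\R^{2g}$ attach the polynomial
\[
 F_P(x)=\bigl(x^m+(\rho_1+\dots+\rho_r)x^{m-1}+b_2x^{m-2}+\dots+b_m\bigr)\prod_{i=1}^r(x-\rho_i),
\]
which has no term in $x^{n-1}$. Define
\[
 \calR_r=\{P\in\R^{2g}:H(F_P)\le1\}.
\]
The roots of a polynomial of height at most $X$ have absolute value at most $2X^2$. So the semi-algebraic set $\calR_r$ is compact. It also contains a neighbourhood of the origin.

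\begin{proof}[Proof of Theorem \ref{thm:asymp}]
The exponent $e$ decreases as $r$ increases, and $r\le(g+2)/4$. Hence
\[
 e\ge\tfrac{49}{16}g^2+4g-\tfrac14>\theta,
\]
so $e\ge\theta+1$. By Theorem \ref{thm:main} we may therefore replace $J_f(\Q)_\tors$ by $J_f(\Q)[2]$ in both counts. Since $n$ is odd, $J_f(\Q)[2]\cong(\Z/2\Z)^{l-1}$, where $l$ is the number of irreducible factors of $f$.

The number of $f$ of height at most $X$ that are products of monic integer polynomials of degrees $d_1,\dots,d_l$ is $O(X^{\sum d_i(d_i+1)-2})$. Indeed, the $j$-th coefficient after the leading one in each factor is $O(X^{2j})$, and the traces of the factors add up to $0$. Among partitions of $n$ into at least $r+1$ parts, this exponent is largest exactly at $(1,\dots,1,m)$, where it equals $e$. It is always even, so all other partitions contribute $O(X^{e-2})$. It remains to count the minimal $f$ that are products of $r$ distinct linear factors and an irreducible factor of degree $m$.

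Give $\rho_i$ weight $2$ and $b_j$ weight $2j$. These weights add up to $e$, and the region $H(F_P)\le X$ is the weighted dilate of $\calR_r$ by $X$. By Davenport's lemma \cite{davenport} it contains $\Vol(\calR_r)X^e+O(X^{e-2})$ integer points.

For $P\in\Z^{2g}$, the polynomial $F_P$ fails to be minimal at $p$ exactly when all its roots are divisible by $p^2$. This happens exactly when each coordinate of weight $w$ is divisible by $p^w$. By M\"obius inversion, the number of $P$ in the region with $F_P$ minimal is
\[
 \frac{\Vol(\calR_r)}{\zeta(e)}X^e+O(X^{e-2}).
\]
Only $O(X^{e-2})$ tuples have two equal $\rho_i$ or a reducible factor of degree $m$. The others map $r!$ to one onto the polynomials being counted.
\end{proof}

\begin{remark}
The bound in Proposition \ref{prop:fixedN} does not depend on the discriminant of $K$. For fixed $N\ge3$ the field $\Q(J_f[N])$ has bounded degree, so any one field arises in this way from $O(X^\theta(\log X)^{g+2})$ polynomials $f\in\calW(X)$. These Jacobians therefore have $\gg_{g,N}X^{(g+1)^2}(\log X)^{-g-2}$ distinct $N$-division fields.
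\end{remark}

\begin{remark}
Although the gap principle is sharp, we have not determined the true exponent in Theorem \ref{thm:main}. It lies between $2g^2+g$ and $3g^2+4g-1$, so for large $g$ it is between one half and three quarters of the trivial exponent. Nor does the method give an asymptotic formula for a fixed order $N\ge3$. For $g=2$ and $N=3$ it gives the exponent $19$, whereas the exact exponent is $10$ by \cite{lr}.
\end{remark}

\end{document}
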